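# Total variation flow of curves with arbitrary jumps in complete Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $L^2$-gradient flow of the total variation of maps from an interval into a complete Riemannian manifold. Without restrictions on the curvature or on the size of the jumps, we construct a global strong solution for every datum of bounded variation. It satisfies the energy equality and stops within an explicit, optimal time. We prove that a strong solution is unique until one of its jumps reaches the cut locus. In particular, the problem is well posed if the initial jumps are shorter than the injectivity radius, and this threshold is sharp on every manifold. We also construct solutions for all continuous data.

## 1. Introduction

Let $\mathcal N$ be a smooth, complete, connected Riemannian manifold without boundary, with distance $d$ and injectivity radius $\mathrm{inj}_{\mathcal N}\in[0,\infty]$. We regard it as a closed, isometrically embedded submanifold of $\mathbb R^N$ [15] and write $\pi_p$ for the orthogonal projection onto $T_p\mathcal N$. Nothing is assumed about its curvature.

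Let $I=\,]0,1[$. Other bounded intervals are obtained by scaling $t$ and $x$ by the same factor. For $w\in BV(I,\mathcal N)$, with jump set $J_w$, one-sided limits $w^\pm$ and diffuse derivative $w_x^d$, put
$$\mu_w=|w_x^d|+\sum_{x\in J_w}d(w^-(x),w^+(x))\,\delta_x,\qquad TV(w)=\mu_w(I).$$
Formally, the $L^2$-gradient flow of $TV$ is
$$u_t=\pi_u\Big(\frac{u_x}{|u_x|}\Big)_x\ \text{ in } I,\qquad \frac{u_x}{|u_x|}=0\ \text{ on }\partial I. \tag{1.1}$$

We first recall what is known. Giga and Kobayashi [13] studied piecewise constant solutions, measuring jumps by the distance of $\mathbb R^N$. With the intrinsic distance, $BV$ solutions were constructed for the circle [11], for a hyperoctant of the sphere [12] and for planar curves [8]. Local existence and uniqueness for Lipschitz data were proved in [9].

The closest work is that of Giacomelli, Łasica and Moll [10]. They assume that the sectional curvatures have a finite supremum $K_{\mathcal N}$, and that the initial jumps are shorter than $\mathrm{inj}_{\mathcal N}$ and, if $K_{\mathcal N}>0$, than $\pi/\sqrt{K_{\mathcal N}}$. They construct a strong solution that satisfies an energy inequality and has $\mu_{u(t)}$ non-increasing [10, Theorem 1.3]. They prove uniqueness when $K_{\mathcal N}\le0$ and $\mathrm{inj}_{\mathcal N}=\infty$, and leave the general case open.

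We use their notion of solution, dropping the bound on the jumps.

**Definition 1.1.** Let $w\in BV(I,\mathcal N)$. A pair $(z,f)\in BV(I,\mathbb R^N)\times L^2(I,\mathbb R^N)$ is *admissible* for $w$, written $(z,f)\in\mathcal A(w)$, if

- (A1) $z^\pm\in T_{w^\pm}\mathcal N$ and $|z|\le1$ in $I$, and $z=0$ on $\partial I$;
- (A2) $\pi_wz_x^d=f\,\mathcal L^1$;
- (A3) $w_x^d=z\,|w_x^d|$;
- (A4) $J_z\subseteq J_w$, and at each $x\in J_w$ the vectors $z^-,z^+$ are the initial and final velocities of a unit speed minimizing geodesic from $w^-$ to $w^+$.

A map $u\in H^1_{loc}([0,T[;L^2(I,\mathcal N))\cap L^\infty_{loc}([0,T[;BV(I,\mathcal N))$ is a *strong solution* to (1.1) in $[0,T[$ if there is $z\in L^\infty(]0,T[\times I,\mathbb R^N)$ with $(z(t),u_t(t))\in\mathcal A(u(t))$ for a.e. $t$.

If all jumps are shorter than $\mathrm{inj}_{\mathcal N}$, this is [10, Definition 1.1]. The bound on $z_x$ required there is automatic (see Section 2).

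**Theorem 1.2.** *For every $u_0\in BV(I,\mathcal N)$ there is a strong solution $u$ in $[0,\infty[$ with $u(0)=u_0$ such that, for all $0\le s\le t$,*
$$TV(u(t))+\int_s^t\!\!\int_I|u_t|^2=TV(u(s)), \tag{1.2}$$
$$\mu_{u(t)}\le\mu_{u(s)}\quad\text{as measures.} \tag{1.3}$$

We approximate by piecewise constant solutions. The difficulty is that (A4) is not a convex condition when there are several minimizing geodesics, so weak convergence in time does not preserve it. We obtain strong convergence from a localized chain rule. The use of a chain rule to overcome non-convexity comes from Bressan, Cellina and Colombo [4] and Rossi and Savaré [16].

Call $x\in J_w$ a *cut jump* if $w^+(x)$ lies in the cut locus of $w^-(x)$.

**Theorem 1.3.** *Every strong solution $u$ in $[0,T[$ belongs to $C([0,T[;L^\infty(I,\mathbb R^N))$. If no $u(t)$, $0\le t<T$, has a cut jump, then $u$ is the only strong solution in $[0,T[$ with datum $u(0)$.*

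No energy inequality or monotonicity is required of the competing solutions. The following consequence settles the question left open in [10].

**Corollary 1.4.** *If every jump of $u_0\in BV(I,\mathcal N)$ is shorter than $\mathrm{inj}_{\mathcal N}$, there is exactly one strong solution $u$ with datum $u_0$. If moreover $u_0^k\to u_0$ in $L^2$ with $TV(u_0^k)\to TV(u_0)$, and $u^k$ are solutions as in Theorem 1.2 with data $u_0^k$, then $u^k\to u$ in $C([0,T];L^2)$ for every $T<\infty$.*

Both statements are sharp (Section 9). On every $\mathcal N$ and for every $R>\mathrm{inj}_{\mathcal N}$, uniqueness fails for some datum with a single jump shorter than $R$. Moreover, a solution whose datum has no cut jumps can develop one and branch at that moment.

The functional $TV$ need not be geodesically semiconvex [10, Section 3]. We prove instead a subgradient inequality whose quadratic error is proportional to $1+\|u_t\|_{L^2}^2$, which is integrable in time. Inequalities of this form go back to the $\phi$-convexity of Degiovanni, Marino and Tosques [6].

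Finite time stopping was proved in [10, Theorem 1.6] for the data considered there, without an explicit time. The optimal bound turns out not to depend on $\mathcal N$.

**Theorem 1.5.** *Every strong solution in $[0,\infty[$ with $\int_0^\infty\!\int_I|u_t|^2\le TV(u_0)$ equals a constant for $t\ge\frac14TV(u_0)$. The solution in Theorem 1.2 can be chosen constant for*
$$t\ge\int_Ix(1-x)\,d\mu_{u_0}.$$
*Both bounds are attained by data with one jump.*

Finally, existence extends beyond the energy space.

**Theorem 1.6.** *For every $u_0\in C(\overline I,\mathcal N)$ there is $u\in C([0,\infty[\times\overline I,\mathcal N)$ with $u(0)=u_0$ and $\int_0^\infty TV(u(t))\,dt<\infty$ which is a strong solution in $[s,\infty[$ for every $s>0$.*

We do not prove uniqueness for continuous data of infinite variation. Nor do we decide whether *every* strong solution with cut jumps satisfies (1.2).

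Section 2 contains the preliminaries, Section 3 the piecewise constant solutions, and Section 4 the subgradient inequality and the chain rule. Theorem 1.2 is proved in Section 5, Theorem 1.3 and its corollary in Section 6, and Theorems 1.5 and 1.6 in Sections 7 and 8. Section 9 gives the examples. Three auxiliary lemmas are proved in the Appendix.

## 2. Preliminaries

**General notations.** We write $\|\cdot\|$ for the norm of $L^2(I)$. For $x\in\overline I$ we set $I_r(x)=I\cap\,]x-r,x+r[$ and $\dot I_r(x)=I_r(x)\setminus\{x\}$. The exterior product is normed by $|a\wedge b|^2=|a|^2|b|^2-(a\cdot b)^2$. The second fundamental form $\mathrm{II}$ has the sign for which geodesics solve $\gamma''=\mathrm{II}_\gamma(\gamma',\gamma')$. On compact subsets of $\mathcal N$, $d$ is comparable with the Euclidean distance [10, Lemma 2.2].

We call a closed geodesic ball *convex* if any two of its points are joined by a unique minimizing geodesic, that geodesic stays in the ball, and every geodesic in the ball is minimizing. Sufficiently small balls with centers in a given compact set are convex.

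**Functions of bounded variation.** For $\delta\in\,]0,\infty]$, define $\mu_w^\delta$ like $\mu_w$, with $\min\{d,\delta\}$ in place of $d$. For an open interval $J$, the number $\mu_w^\delta(J)$ is the essential variation of $w$ on $J$ in the metric $\min\{d,\delta\}$ (cf. [1]). Hence $w\mapsto\mu^\delta_w(O)$ is lower semicontinuous in $L^2$ for each open $O\subseteq I$. In particular, if $w^k\to w$ in $L^2$ and $TV(w^k)\to TV(w)$, then $\mu_{w^k}\to\mu_w$ in duality with $C(\overline I)$. We also have
$$\sup_Jd(v,w)\le\mu_v(J)+\mu_w(J)+\frac1{|J|}\int_Jd(v,w). \tag{2.1}$$

We identify a strong solution with its $L^2$-continuous representative. On a compact time interval, $TV(u(t))$ is then bounded for all $t$, and the range of $u$ lies in a compact subset of $\mathcal N$.

**Admissible pairs.** Let $(z,f)\in\mathcal A(w)$. Differentiating $z=\pi_wz$ gives
$$z_x^d=f\,\mathcal L^1+\mathrm{II}_w(z,z)\,|w_x^d|. \tag{2.2}$$
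Together with (A4), this yields $|z_x|\le|f|\mathcal L^1+C\mu_w$.

Suppose that $(z,f),(\tilde z,\tilde f)\in\mathcal A(w)$ select the same geodesics at all jumps in an open interval $J$. The last term in (2.2) is normal, and $z\cdot\tilde z=1$ on both sides of each jump. Therefore $z\cdot\tilde z\in H^1(J)$ and
$$(z\cdot\tilde z)_x=f\cdot\tilde z+z\cdot\tilde f\ \text{ in }J,\qquad z\cdot\tilde z=1\ \text{ on }J\cap\operatorname{supp}\mu_w. \tag{2.3}$$
In particular, this applies to $|z|^2$ with $J=I$.

**Filling in the jumps.** We use the standard device of graph completion [5]. Let $\lambda\ge\mathcal L^1+\mu_w$ be a finite measure on $I$. Let $X:[0,\lambda(I)]\to\overline I$ be the non-decreasing $1$-Lipschitz map with $X_\#\mathcal L^1=\lambda$.

Put $W=w\circ X$ and $Z=z\circ X$ outside $X^{-1}(J_w)$. On $X^{-1}(x)$, $x\in J_w$, let $W$ run with constant speed through the geodesic in (A4), and let $Z$ be its unit tangent. Changing variables in (A3) and (2.2), we see that $W$ is $1$-Lipschitz, $X_\#(|W'|\,ds)=\mu_w$, and $Z$ is an absolutely continuous tangent field along $W$ that vanishes at both endpoints and satisfies
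$$|Z|\le1,\qquad W'=|W'|Z,\qquad Z'=f(X)X'+\mathrm{II}_W(Z,Z)|W'|. \tag{2.4}$$
A map without an admissible pair is filled in the same way, using arbitrary minimizing geodesics.

**Lemma 2.1.** *Let $w^k\to w$ in $L^2$ with $TV(w^k)$ bounded. Let $(z^k,f^k)\in\mathcal A(w^k)$ converge weakly to $(z,f)$ in $L^2\times L^2$. Put $\theta(x)=\lim_{r\to0}\limsup_k\mu_{w^k}(I_r(x))$. Suppose that at each $x\in I$ one of the following holds:*

- *(a) $\theta(x)\le\mu_w(\{x\})$;*
- *(b) $\theta(x)<\mathrm{inj}_{\mathcal N}$;*
- *(c) on a neighborhood of $x$, all $w^k$ take values in one convex ball.*

*Then $(z,f)\in\mathcal A(w)$ and $TV(w^k)\to TV(w)$.*

*Proof.* Fill in the jumps using $\lambda=\mathcal L^1+\mu_{w^k}$, and rescale the parameter to $[0,1]$. The maps $X^k,W^k$ are bounded and equi-Lipschitz, and $Z^k$ is bounded in $H^1$. Along a subsequence they converge uniformly to $X,W,Z$, and $|(W^k)'|\overset*\rightharpoonup m$ in $L^\infty$.

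Then $W'=mZ$ and $(1-|Z|)m=0$, so $m=|W'|$. The primitives of $f^k$ converge uniformly, so $f^k(X^k)(X^k)'\rightharpoonup f(X)X'$. Thus the limit satisfies (2.4). For a.e. $x$, the set $X^{-1}(x)$ is a single point $s$, and $w(x)=W(s)$, $z(x)=Z(s)$.

Consequently $w_x=X_\#(W'ds)$ and $z_x=X_\#(Z'ds)$. The atoms come from the non-degenerate level intervals of $X$, and $X$ is injective outside them. This gives (A1)–(A3).

On a level interval $X^{-1}(x)$, system (2.4) is a time change of the geodesic flow. So either $(W,Z)$ is constant there, or $W$ runs monotonically through a geodesic from $w^-(x)$ to $w^+(x)$ with unit tangent $Z$. For $x\in\partial I$ only the first case occurs, because $Z=0$ at the endpoints.

For $x\in I$ the geodesic has length at most $\theta(x)$, and in case (c) it lies in the convex ball. In all three cases it is minimizing. This proves (A4), and also $TV(w)=\int m=\lim TV(w^k)$. The limit does not depend on the subsequence. ∎

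**Weak limits.** The next fact is known from the theory of Young measures (cf. [16, Section 3]). A direct proof is in the Appendix.

**Lemma 2.2.** *Let $H$ be a separable Hilbert space and let $g_k\rightharpoonup g$ in $L^2(0,T;H)$, $T<\infty$. For a.e. $t$, $g(t)$ lies in the closed convex hull of the set of weak limits of subsequences of $(g_k(t))$.*

**Corollary 2.3.** *Let $u^k$ be strong solutions, bounded in $H^1(0,T;L^2)\cap L^\infty(0,T;BV)$ and converging to $u$ in $C([0,T];L^2)$. Suppose that, for a.e. $t$, the sequence $u^k(t)$ satisfies one of (a)–(c) at each $x$, and the ends of each jump of $u(t)$ are joined by only one minimizing geodesic. Then $u$ is a strong solution.*

*Proof.* For such $t$ the set $\mathcal A(u(t))$ is convex. It is closed, by Lemma 2.1 with a constant sequence $w^k$. Apply Lemmas 2.1 and 2.2 to a weakly convergent subsequence of $(z^k,u^k_t)$. ∎

**Riemannian estimates.** The following two lemmas are also proved in the Appendix. What matters is that the errors in Lemma 2.4 and Lemma 2.5(ii) involve only components normal to the geodesic.

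**Lemma 2.4.** *Let $p(s),q(s)$ be Lipschitz curves in a compact subset of $\mathcal N$, with $d(p,q)$ sufficiently small. Let $L=\log_pq$, and let $\Pi$ be parallel transport from $q$ to $p$ along the minimizing geodesic. Then $\nabla_sL=\Pi q'-p'+\varrho$, where*
$$|\varrho\cdot b|\le C\,|L\wedge b|\,\big(|L\wedge p'|+|L\wedge\Pi q'|\big)\quad\text{for all }b\in T_p\mathcal N .$$

**Lemma 2.5.** *Let $T^-,T^+$ be the initial and final velocities of a unit speed minimizing geodesic from $p$ to $q\ne p$. Put*
$$h(\xi,\eta)=d(\exp_p\xi,\exp_q\eta)-d(p,q)-T^+\cdot\eta+T^-\cdot\xi .$$
*For small $\xi,\eta$, locally uniformly in $(p,q)$:*

- *(i) $h\le C(|\xi|^2+|\eta|^2)$;*
- *(ii) if $q$ is not in the cut locus of $p$, then $|h|\le C(|\xi\wedge T^-|^2+|\eta\wedge T^+|^2)$.*

Suppose that $p(t)\ne q(t)$, and that $p$, $q$ and $d(p,q)$ are differentiable at $t$. Applying (i) on both sides of $t$, we obtain for *every* minimizing geodesic
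$$\tfrac{d}{dt}d(p,q)=T^+\cdot\dot q-T^-\cdot\dot p. \tag{2.5}$$

## 3. Piecewise constant solutions and the pointwise estimate

A *facet* is a maximal open interval on which a map is constant.

**Lemma 3.1.** *Let $u_0$ be piecewise constant with finitely many jumps. There is a piecewise constant strong solution in $[0,\infty[$ with datum $u_0$, Lipschitz in time, which satisfies (1.3). For a.e. $t$ we have $|u_t|\le2/|F|$ on each facet $F$, and at a jump point $y$ between facets $F^-$ and $F^+$,*
$$-\frac d{dt}\mu_{u(t)}(\{y\})=c_{F^-}\int_{F^-}|u_t|^2+c_{F^+}\int_{F^+}|u_t|^2. \tag{3.1}$$
*Here $c_F=1$ if $F$ touches $\partial I$, and $c_F=\frac12$ otherwise. For every Lipschitz function $\varphi$ on $\overline I$,*
$$\frac d{dt}\int_I\varphi\,d\mu_{u(t)}=-\int_I\big(\varphi|u_t|^2+\varphi_x\,z\cdot u_t\big). \tag{3.2}$$

*Proof.* Identify the maps that are constant on the $m$ facets of $u_0$ with points $a\in\mathcal N^m$, using the metric induced by $L^2$. Let $\mathcal O$ be the open set where $a_i\ne a_{i+1}$ for all $i$.

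For $a\in\mathcal O$, each choice of minimizing geodesics determines an admissible pair $(z,f)$ with $z$ affine on the facets. Let $\Gamma(a)\subset T_a\mathcal N^m$ be the set of these $f$. The map $\Gamma$ is bounded and has closed graph over $\mathcal O$.

Define $a^{j+1}=\exp_{a^j}(\tau f^j)$, with $f^j\in\Gamma(a^j)$ and $a^0=u_0$. On a short interval $[0,t_1]$ independent of $\tau$, the geodesic interpolants $a_\tau$ are equi-Lipschitz and stay in a compact subset of $\mathcal O$. By Lemma 2.5(i),
$$TV(a^{j+1})\le TV(a^j)-\tau\|f^j\|^2+C\tau^2.$$
Let $a_\tau\to a$ uniformly along a sequence $\tau\to0$, and put $G=\liminf\|\dot a_\tau\|$. Summing over $j$ and using Fatou's lemma and weak lower semicontinuity, we get
$$\int_0^{t_1}\Big(\tfrac d{dt}TV(a)+\tfrac12G^2+\tfrac12\|\dot a\|^2\Big)\le0 .$$
For a.e. $t$ there is $f\in\Gamma(a(t))$ with $\|f\|=G(t)$. By (2.5) the integrand equals $\frac12\|\dot a-f\|^2$. Hence $\dot a\in\Gamma(a)$ a.e. The field $z$ is recovered from $(a,\dot a)$ facet by facet from the left, so it is measurable.

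Since the speed is bounded, the solution continues until two neighboring values meet. We then merge the facets and restart. This happens at most $m-1$ times.

By (2.5), $\frac d{dt}\mu_{u(t)}(\{y\})=z^+\cdot u_t^+-z^-\cdot u_t^-$ at $y$. On a facet, $u_t=z_x$ is constant. At its ends $z$ is a unit vector, or zero if the end lies on $\partial I$. This gives the bound on $u_t$ and (3.1), hence (1.3). Integrating $(\varphi\,z\cdot u_t)_x$ over the facets gives (3.2). ∎

## 4. Variational inequality and chain rule

Let $(z,f)\in\mathcal A(w)$ and let $v$ be uniformly close to $w$ on an open interval $J\subseteq I$. We write $L=\log_wv$ and
$$\mathcal D_J(\varphi)=\int_J\varphi\,d\mu_v-\int_J\varphi\,d\mu_w+\int_J(\varphi f+\varphi_xz)\cdot L .$$

**Lemma 4.1.** *For each compact $K\subset\mathcal N$ there are $\varepsilon_0,c,C>0$ with the following property. Let $w,v\in BV(I,K)$, $(z,f)\in\mathcal A(w)$ and $J=\,]a,b[\,\subseteq I$. Assume that, for some $\varepsilon\in\,]0,\varepsilon_0]$,*
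$$\mu_w(J)+\mu_v(J)\le\varepsilon,\qquad\sup_Jd(w,v)\le\varepsilon_0 .$$
*If $\psi\in C^1(\overline J)$ and $\psi z$ vanishes at one endpoint of $J$ at least, then*
$$\mathcal D_J(\psi^2)\ge\big[\psi^2z\cdot L\big]_{a^+}^{b^-}+\frac c\varepsilon\sup_J|\psi\,L\wedge z|^2-\frac C\varepsilon\Big(\int_J(|\psi_x|+|\psi f|)\,|L|\Big)^2. \tag{4.1}$$

*Proof.* Fill in the jumps of both maps using $\lambda=\mathcal L^1+\mu_w+\mu_v$. This gives $X,W,Z$ and $V$. On $X^{-1}(J)$ we have $d(W,V)\le2\varepsilon_0$. We take $2\varepsilon_0\le1$ smaller than the injectivity radius on the closed $1$-neighborhood of $K$, and small enough for Lemma 2.4.

Write again $L=\log_WV$ and $\psi=\psi(X)$. Put $\omega=L\wedge Z$, and let $\Pi V'=|V'|Y$ with $|Y|=1$. By (2.4) and Lemma 2.4,
$$\nabla_sZ=f(X)X',\qquad\nabla_sL=|V'|Y-|W'|Z+\varrho .$$
Since $|L\wedge Y|\le|\omega|+|Y-Z|$, the remainder satisfies, for every tangent vector $\xi$,
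$$|\varrho\cdot\xi|\le C|L\wedge\xi|\,\big(|\omega|(|W'|+|V'|)+|Y-Z||V'|\big).$$
We have $|Z|=1$ where $W'\neq0$, and $Z\cdot Y\le1-\frac12|Y-Z|^2$. Young's inequality therefore gives
$$(Z\cdot L)'\le f(X)\cdot L\,X'+|V'|-|W'|-\tfrac14|Y-Z|^2|V'|+C|\omega|^2(|W'|+|V'|). \tag{4.2}$$
Using $Z\wedge Z=0$ and $Y\wedge Z=(Y-Z)\wedge Z$, we also get
$$|\nabla_s\omega|\le|L||f(X)|X'+C|Y-Z||V'|+C|\omega|(|W'|+|V'|). \tag{4.3}$$

Set $\Omega=\sup|\psi\omega|$ and $D=\int\psi^2|Y-Z|^2|V'|\,ds$, both over $X^{-1}(J)$. Let $R$ be the last integral in (4.1). Multiplying (4.2) by $\psi^2$ and integrating by parts yields
$$\mathcal D_J(\psi^2)\ge\big[\psi^2z\cdot L\big]_{a^+}^{b^-}+\tfrac14D-C\varepsilon\Omega^2 .$$
As $\psi\omega$ vanishes at one endpoint, (4.3) gives $\Omega\le R+C\sqrt{\varepsilon D}+C\varepsilon\Omega$. For small $\varepsilon_0$ it follows that $\Omega^2\le CR^2+C\varepsilon D$. Insert the resulting lower bound for $D$ and decrease $\varepsilon_0$ once more to obtain (4.1). ∎

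From now on $\varepsilon_1=\varepsilon_0/4$. In the next lemma $u$ is not assumed to be a solution.

**Lemma 4.2.** *Let $u\in H^1(t_1,t_2;L^2)$, and suppose that $u(t)\in BV(I,K)$ and $\mu_{u(t)}(J)\le\varepsilon_1$ for all $t\in[t_1,t_2]$. Assume there is $G\in L^2(t_1,t_2)$ such that, for a.e. $t$, the set $\mathcal A(u(t))$ contains a pair with $\|f\|\le G(t)$. Then, for $\varphi\in C_c^1(J)$, the function $e(t)=\int\varphi\,d\mu_{u(t)}$ is absolutely continuous on $[t_1,t_2]$, and for a.e. $t$*
$$e'(t)=-\int_I(\varphi f+\varphi_x\zeta)\cdot u_t(t)\quad\text{for every }(\zeta,f)\in\mathcal A(u(t)). \tag{4.4}$$

*Proof.* If $\chi\in C^1_c(J)$ equals $1$ on $\operatorname{supp}\varphi$, then $4\varphi=(\chi+\varphi)^2-(\chi-\varphi)^2$. So we may take $\varphi=\psi^2$, and then $e$ is bounded and lower semicontinuous. We may also take $G\ge1$. After subdividing $[t_1,t_2]$, (2.1) gives $\sup_Jd(u(s),u(t))\le\varepsilon_0$ for all $s,t$.

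For $(\zeta,f)\in\mathcal A(u(t))$ and all $s$, Lemma 4.1 gives
$$e(s)\ge e(t)-\int_J(\varphi f+\varphi_x\zeta)\cdot\log_{u(t)}u(s)-C(1+\|f\|^2)\|u(s)-u(t)\|^2. \tag{4.5}$$
Thus $e(t)-e(s)\le C(\sigma+\sigma^2)$ with $\sigma=G(t)\|u(s)-u(t)\|$. Because $e$ is bounded, this improves to
$$e(t)-e(s)\le CG(t)\|u(s)-u(t)\|\quad\text{for a.e. }t\text{ and all }s. \tag{4.6}$$

The difference quotients of $e$ are therefore bounded a.e. by $C(G(t)+G(t+h))\frac1h\int_t^{t+h}\|u_t\|$, which converges in $L^1$ as $h\to0$. So $e$ agrees a.e. with an absolutely continuous function $\tilde e$, and $e\le\tilde e$ everywhere by lower semicontinuity.

Conversely, average (4.6) over $t$ in an interval $U$ with endpoint $s$. The right-hand side is at most $C(\int_UG^2)^{1/2}(\int_U\|u_t\|^2)^{1/2}$, which tends to $0$ with $|U|$. Hence $\tilde e(s)\le e(s)$.

Finally, let $e$ and $u$ be differentiable at $t$. Since $\log_pq=q-p+O(|q-p|^2)$ and $u$ is bounded, $(s-t)^{-1}\log_{u(t)}u(s)\to u_t(t)$ in $L^2(J)$. Letting $s\to t^\pm$ in (4.5) gives (4.4). ∎

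## 5. Existence of solutions

Solutions can be concatenated, so it suffices to prove Theorem 1.2 on a finite interval $[0,T]$. Write $\mu_0=\mu_{u_0}$.

### 5.1. Basic facts

Take nested finite partitions $\{x_i\}$ of $\overline I$, with mesh tending to $0$, such that every point of $J_{u_0}$ is eventually a node. Put $u_0^k=u_0^+(x_{i-1})$ on $]x_{i-1},x_i[$. The jump of $u_0^k$ at $x_i$ is at most $\mu_0(]x_{i-1},x_i])$. Hence $u_0^k\to u_0$ in $L^2$ and $TV(u_0^k)\to TV(u_0)$.

Let $(u^k,z^k)$ be given by Lemma 3.1. By (1.3) and the choice of the nodes,
$$\limsup_k\,\sup_t\mu_{u^k(t)}(\dot I_r(x))\le\mu_0(\dot I_{2r}(x))\quad\text{for }x\in\overline I,\ r>0. \tag{5.1}$$

By (3.2) with $\varphi=1$, the sequence $u^k$ is bounded in $H^1(0,T;L^2)\cap L^\infty(0,T;BV)$. In particular, all ranges lie in one compact set $K$. Along a subsequence,
$$u^k\to u\ \text{ in }C([0,T];L^2),\qquad(z^k,u_t^k)\rightharpoonup(z,u_t)\ \text{ in }L^2(]0,T[\times I).$$
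By Helly's theorem we may also assume that $TV(u^k(t))$ converges for every $t$.

By (2.1) and (5.1), the one-sided limits of $u^k(t)$ converge to those of $u(t)$ at every point. Thus condition (a) of Lemma 2.1 holds for all $t$ and $x$. Lemmas 2.1 and 2.2 give
$$(z(t),u_t(t))\in\overline{\mathrm{co}}\,\mathcal A(u(t))\quad\text{for a.e. }t. \tag{5.2}$$

By Fatou's lemma, $G=\liminf_k\|u^k_t\|$ belongs to $L^2(0,T)$. By Lemma 2.1, for a.e. $t$ the set $\mathcal A(u(t))$ contains a pair with $\|f\|\le G(t)$, and $TV(u^k(t))\to TV(u(t))$. Call a time *good* if this last convergence holds. The time $0$ is good. Lower semicontinuity gives
$$\mu_{u(t)}\le\mu_{u(s)}\quad\text{for good }s\text{ and all }t\ge s. \tag{5.3}$$

Let $B$ be the finite set $\{x:\mu_0(\{x\})\ge\varepsilon_1\}$. By (5.3), Lemma 4.2 applies near each point of $I\setminus B$. At jumps outside $B$ the minimizing geodesic is unique.

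### 5.2. Strong convergence of $u_t^k$

Call $b\in B$ *isolated* at time $t$ if $\mu_{u(t)}(\dot I_r(b))=0$ for some $r>0$. We shall see that the chain rule holds near isolated points, while at the other points $u(t)$ itself determines the geodesic.

Let $t_b$ be the infimum of the good times at which $b$ is isolated, with $t_b=T$ if there are none. Then $b$ is isolated for all $t>t_b$, and is not isolated for a.e. $t<t_b$. Fix good times $s_1<s_2$ such that $[s_1,s_2]$ contains no $t_b$. Put $B'=\{b\in B:t_b>s_2\}$, and let $]\alpha,\beta[$ be a component of $I\setminus B'$.

*Step 1: the chain rule on $]\alpha,\beta[$.* Let $b\in B\cap\,]\alpha,\beta[$. By (5.3) there is $r>0$ such that, for $t\ge s_1$, the map $u(t)$ takes constant values $p(t)$ on $]b-r,b[$ and $q(t)$ on $]b,b+r[$. These are $H^1$ curves.

For $\varphi\in C_c^1(I_r(b))$, the right-hand side of (4.4) equals $\varphi(b)(\zeta^+(b)\cdot\dot q-\zeta^-(b)\cdot\dot p)$. So (4.4) follows from (2.5) at a.e. time with $p\ne q$. At a.e. time with $p=q$, both sides vanish.

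By a partition of unity, (4.4) holds in $[s_1,s_2]$ for each $\varphi\in C_c^1(]\alpha,\beta[)$. Its right-hand side is linear and continuous in $(\zeta,f)$, so (5.2) gives
$$\int\varphi\,d\mu_{u(s_1)}-\int\varphi\,d\mu_{u(s_2)}=\int_{s_1}^{s_2}\!\!\int_I\big(\varphi|u_t|^2+\varphi_x\,z\cdot u_t\big). \tag{5.4}$$
By density, this holds for all $\varphi\in H_0^1(\alpha,\beta)$, extended by zero.

*Step 2: the endpoints.* Let $b\in B$ be non-isolated at time $t$, and let $(\zeta,f),(\tilde\zeta,\tilde f)\in\mathcal A(u(t))$. The support of $\mu_{u(t)}$ accumulates at $b$ from at least one side. By (2.3), the limits of $\zeta$ and $\tilde\zeta$ from that side are the same unit vector.

If $u(t)$ jumps at $b$, this vector determines the geodesic in (A4). Otherwise both fields are continuous at $b$. In either case $\zeta^\pm(b)\cdot\tilde\zeta^\pm(b)=1$.

*Step 3: a concave weight.* Choose $r<(\beta-\alpha)/2$ such that $E=\,]\alpha,\alpha+r[\,\cup\,]\beta-r,\beta[$ does not meet $B$. On $[\alpha,\beta]$ put
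$$\varphi(x)=1-\big(1-r^{-1}\operatorname{dist}(x,\{\alpha,\beta\})\big)_+^2 .$$
Let $\kappa$ be the number of points of $\{\alpha,\beta\}$ that lie in $I$. By (2.3), Step 2 and (A1), for a.e. $t\in[s_1,s_2]$ any two admissible pairs satisfy
$$\frac12\int_I\varphi_x(\zeta\cdot\tilde f+\tilde\zeta\cdot f)=\frac1{r^2}\int_E\zeta\cdot\tilde\zeta-\frac\kappa r .$$
By bilinearity and continuity this extends to the closed convex hull. The same integration by parts applies to $z^k$, for which we use only (A1) at $\alpha$ and $\beta$. Thus
$$\int_I\varphi_x\,z\cdot u_t=\frac1{r^2}\int_E|z|^2-\frac\kappa r,\qquad\int_I\varphi_x\,z^k\cdot u^k_t\ge\frac1{r^2}\int_E|z^k|^2-\frac\kappa r .$$
Compare (5.4) with (3.2) for $u^k$. Since $s_1,s_2$ are good,
$$\limsup_k\int_{s_1}^{s_2}\Big(\int_I\varphi|u^k_t|^2+\frac1{r^2}\int_E|z^k|^2\Big)\le\int_{s_1}^{s_2}\Big(\int_I\varphi|u_t|^2+\frac1{r^2}\int_E|z|^2\Big).$$
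Both terms are weakly lower semicontinuous. Hence $\sqrt\varphi\,u_t^k\to\sqrt\varphi\,u_t$ strongly in $L^2(]s_1,s_2[\times I)$.

*Step 4: no concentration.* Let $b\in B\cup\partial I$, and let $r+R$ be smaller than all distances between distinct points of $B\cup\partial I$. On facets of $u^k(t)$ of length at least $R$ we have $|u_t^k|\le2/R$. Any shorter facet that meets $I_r(b)$ ends at a jump point in $\dot I_{r+R}(b)$. By (3.1),
$$\int_0^T\!\!\int_{I_r(b)}|u_t^k|^2\le\frac{8rT}{R^2}+2\mu_{u_0^k}(\dot I_{r+R}(b)).$$
Take $R=r^{1/3}$. By (5.1), the upper limit in $k$ tends to $0$ with $r$. Together with Step 3, this proves
$$u^k_t\to u_t\quad\text{strongly in }L^2(]s_1,s_2[\times I). \tag{5.5}$$

### 5.3. Identifying $z$

Pass to a subsequence with $u^k_t(t)\to u_t(t)$ in $L^2$ for a.e. $t\in[s_1,s_2]$. By Lemma 2.1, every weak limit point of $(z^k(t),u^k_t(t))$ is then a pair $(\zeta,u_t(t))\in\mathcal A(u(t))$.

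There is only one such $\zeta$. Indeed, if $\tilde\zeta$ is another, then by (2.3) the function $|\zeta-\tilde\zeta|^2$ is constant on each component of $I\setminus B$. It vanishes at $0$. If it vanishes to the left of $b\in B$, then by (A4) it also vanishes to the right.

Lemma 2.2 now gives $z(t)=\zeta$. The intervals $[s_1,s_2]$ exhaust $[0,T]$ up to a finite set, so $u$ is a strong solution.

### 5.4. The energy equality

By (5.5) and (3.2), equality (1.2) holds between $s_1$ and $s_2$.

For $\varphi\in C^1(\overline I)$, the function $t\mapsto\int\varphi\,d\mu_{u(t)}$ is continuous on $[0,T]$. If $\varphi$ is supported away from $B\cup\partial I$, this follows from Lemma 4.2. The atoms at the points of $B$ are continuous in $t$, by (2.1) and the bound $\mu_{u(t)}\le\mu_0$. The same bound shows that small punctured neighborhoods of $B\cup\partial I$ contribute uniformly little.

By continuity, (1.2) and (5.3) extend to all $s\le t$. Theorem 1.2 is proved. ∎

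## 6. Uniqueness

### 6.1. Variation does not concentrate

To apply Lemma 4.1 to arbitrary strong solutions, we need their variation to be small on fixed intervals.

Let $u$ be a strong solution in $[0,T[$. Fix $T'<T$ and a compact set $K$ containing the range of $u$ on $[0,T']$. Put $\delta=\varepsilon_1/20$, and abbreviate $\mu_t=\mu_{u(t)}$ and $\mu_t^\delta=\mu^\delta_{u(t)}$.

**Lemma 6.1.** *If $J$ is an open interval and $\mu_t(J)\le\varepsilon_1$ for all $t\in[a,b]\subseteq[0,T']$, then the restriction of $\mu_t$ to $J$ is non-increasing on $[a,b]$.*

*Proof.* For a.e. $t$, $u_t(t)$ is constant on each facet of $u(t)$. To see this, restrict $u(t)$ to an interval with rational endpoints and subtract its mean. The resulting $H^1$ curve in $L^2$ has zero derivative a.e. on its zero set.

Fix such a $t$, and put $g=z\cdot u_t=\frac12(|z|^2)_x$. By (2.3), $|z|$ attains its maximum $1$ on $\Sigma=\operatorname{supp}\mu_t$, so $g=0$ a.e. on $\Sigma$.

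On a facet $]y,y'[$ we have $g_x=|u_t|^2$. At each of its ends $|z|$ is maximal or $z=0$, so $g(y^+)\le0\le g(y'^-)$. For $0\le\varphi\in C_c^1(J)$, Lemma 4.2 thus gives
$$-\frac d{dt}\int\varphi\,d\mu_t=\int_\Sigma\varphi|u_t|^2+\sum_{]y,y'[}\big[\varphi g\big]_{y^+}^{y'^-}\ge0.\qquad∎$$

Call $[a,b]\subseteq[0,T']$ *tame* if there is a finite set $P\subset I$ such that $\mu_t(J)\le\varepsilon_1$ for all $t\in[a,b]$ and all components $J$ of $I\setminus P$. An interval covered by finitely many tame intervals is tame.

**Lemma 6.2.** *If $[a,b]$ is tame, then $\mu_t\le\mu_a$ on $I\setminus P$ for $t\in[a,b]$. Moreover, $u\in C([a,b];L^\infty)$, and $\mu_t^\delta$ is non-increasing on $[a,b]$.*

*Proof.* Monotonicity outside $P$ is Lemma 6.1. Continuity in $L^\infty$ follows from (2.1), applied to refinements of $P$ whose complementary intervals have small $\mu_a$-measure.

For $x\in P$, the function $j(t)=\mu_t(\{x\})$ is therefore continuous. Near any time at which $j<\varepsilon_1$, Lemma 6.1 applies to a small $I_r(x)$, so $j$ is non-increasing there. Hence $\min\{j,\delta\}$ is non-increasing. ∎

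**Proposition 6.3.** *The interval $[0,T']$ is tame.*

*Proof.* Let $\mathcal S$ be the closed set of times that have no tame neighborhood in $[0,T']$.

*Step 1: if $]a,b[\,\cap\,\mathcal S=\emptyset$, then $[a,b]$ is tame.* By Lemma 6.2, $\mu_t^\delta$ is non-increasing on $]a,b[$. As $t\downarrow a$ it increases to a finite measure $\nu$. Choose a finite set $P$ with $\nu(J)<\delta$ for all components $J$ of $I\setminus P$. Then $\mu_t(J)=\mu^\delta_t(J)<\delta$ on $]a,b[$. Lower semicontinuity covers the endpoints.

*Step 2: an almost maximal time.* Suppose that $\mathcal S\ne\emptyset$. Choose $t_0\in\mathcal S$ with
$$\mu^\delta_{t_0}(I)>\sup_{t\in\mathcal S}\mu_t^\delta(I)-\delta/4 .$$
Fix $x\in\overline I$ and $J=I_r(x)$ with $\mu_{t_0}(\overline J\setminus\{x\})\le\delta/4$. If $x\in I$, we also require $\overline J\subset I$. Lower semicontinuity on $I\setminus\overline J$ shows that, for $t\in\mathcal S$ close to $t_0$,
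$$\mu_t^\delta(J)<\mu^\delta_{t_0}(\{x\})+\delta\le2\delta. \tag{6.1}$$

By Step 1 and Lemma 6.2, $\mu_t^\delta\le\mu_s^\delta$ whenever $s$ is the last point of $\mathcal S$ in $[0,t]$. So (6.1) holds throughout every sufficiently short interval $U=[a,b]\ni t_0$ with $a\in\mathcal S$.

*Step 3: if such an interval $U$ is short enough, then*
$$\mu_t(\dot I_{r/2}(x))\le\varepsilon_1\quad\text{for }t\in U. \tag{6.2}$$
For $x\in\partial I$, (6.1) reads $\mu_t^\delta(J)<\delta$, and (6.2) follows.

Let $x\in I$, $p=u^-(t_0,x)$ and $q=u^+(t_0,x)$. By (6.1), $u(t)$ has at most one jump of size at least $\delta$ in $J$, and the rest of $\mu_t(J)$ is less than $2\delta$. By continuity in $L^2$, $u(t)$ takes a value within $\delta$ of $p$ in $]x-r,x-r/2[$, and a value within $\delta$ of $q$ in $]x+r/2,x+r[$.

If $d(p,q)\le10\delta$, a jump in $I_{r/2}(x)$ therefore has size at most $14\delta$. So $\mu_t(I_{r/2}(x))\le16\delta\le\varepsilon_1$.

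If $d(p,q)>10\delta$, the large jump must be present, say at $y(t)$. Within $J$, the map $u(t)$ lies in $\overline B(p,3\delta)$ to the left of $y(t)$ and in $\overline B(q,3\delta)$ to the right. Take $g\in C_c^\infty(\mathbb R^N)$ equal to $1$ near the first ball and to $0$ near the second. Then
$$y(t)-x+r=\int_Jg(u(t))$$
is absolutely continuous, with derivative $\int_J\nabla g(u)\cdot u_t=0$. Hence $y(t)=y(t_0)=x$, which proves (6.2).

*Step 4.* Cover $\overline I$ by finitely many of the intervals $]x-r/2,x+r/2[$. By (6.2), every sufficiently short $U$ as above is tame.

If $\mathcal S$ accumulates at $t_0$ from the left, or if $t_0=0$, we can choose $U$ to be a neighborhood of $t_0$. Otherwise we take $a=t_0$ and add an interval $[t_0-\tau,t_0]$, which is tame by Step 1. Either way $t_0\notin\mathcal S$, a contradiction. So $\mathcal S=\emptyset$, and Step 1 concludes the proof. ∎

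### 6.2. Proof of Theorem 1.3

Continuity in $L^\infty$ follows from Proposition 6.3 and Lemma 6.2.

Let $v$ be another strong solution with $v(0)=u(0)$. Fix $T'<T$, and choose $K$ to contain both ranges on $[0,T']$. Outside a finite set, $\mu_{u(t)}$ and $\mu_{v(t)}$ are bounded by $\mu_{u(0)}$ for $t\le T'$. It suffices to show that if $u(t_0)=v(t_0)$ and $t_0<T'$, then $u=v$ for a short time after $t_0$. During such a time both maps are uniformly close to $u(t_0)$.

Form $\mathcal D$ from $w=u(t)$, its pair $(z(t),u_t(t))$, and $v(t)$. We claim that each $x\in\overline I$ has a radius $r>0$ such that, for $\psi\in C_c^1(]x-r,x+r[)$ and a.e. $t$ close to $t_0$,
$$\mathcal D_I(\psi^2)\ge-C_\psi(1+\|u_t\|^2)\int_Id^2(u,v). \tag{6.3}$$

If $x\notin J_{u(t_0)}$, both measures are small on $I_r(x)$ for small $r$ and $t$ close to $t_0$. Then (6.3) follows from Lemma 4.1, because $\psi z$ vanishes at both ends of $I_r(x)$.

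If $x\in J_{u(t_0)}$, the jump is not a cut jump. For $t$ close to $t_0$, Lemma 2.5(ii) gives at the point $x$
$$d(v^-,v^+)-d(u^-,u^+)\ge z^+\cdot L^+-z^-\cdot L^--C_x\big(|L^-\wedge z^-|^2+|L^+\wedge z^+|^2\big).$$
Choose $\varepsilon\le\varepsilon_0$ with $c/\varepsilon\ge C_x$. Then choose $r$ so that Lemma 4.1 applies with this $\varepsilon$ on both $]x-r,x[$ and $]x,x+r[$. Add the two inequalities (4.1) to $\psi^2(x)$ times the last display. The terms $z^\pm\cdot L^\pm$ cancel, and the suprema in (4.1) absorb the terms with $C_x$. This proves (6.3).

Now take finitely many such functions with $\sum\psi_j^2=1$ on $\overline I$. Summing (6.3), we obtain
$$TV(v)\ge TV(u)-\int_Iu_t\cdot\log_uv-C(1+\|u_t\|^2)\int_Id^2(u,v).$$
The same holds with $u$ and $v$ exchanged. Adding the two inequalities gives
$$\frac12\frac d{dt}\int_Id^2(u,v)=-\int_I(u_t\cdot\log_uv+v_t\cdot\log_vu)\le C(1+\|u_t\|^2+\|v_t\|^2)\int_Id^2(u,v).$$
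Gronwall's lemma yields $u=v$ for a short time after $t_0$. ∎

*Proof of Corollary 1.4.* By (1.3), the solution from Theorem 1.2 never has a cut jump, so it is unique.

By (1.2), the sequence $u^k$ is precompact in $C([0,T];L^2)$. Since $\mu_{u^k(t)}\le\mu_{u_0^k}\to\mu_{u_0}$, the function $\theta$ of Lemma 2.1 satisfies $\theta(x)\le\mu_{u_0}(\{x\})$ at every time. This number is zero or less than $\mathrm{inj}_{\mathcal N}$. By Corollary 2.3, every limit point is a strong solution with datum $u_0$, and hence equals $u$. ∎

## 7. Asymptotic behavior

*Proof of Theorem 1.5.* At a.e. time at which $u(t)$ is not constant, $|z|$ vanishes on $\partial I$ and equals $1$ somewhere in $I$. By (2.3), $\big||z|_x\big|\le|u_t|$, so $\|u_t\|^2\ge4$. These times therefore have total measure at most $\frac14TV(u_0)$. Once $u(t)$ is a constant map, it keeps that value by Theorem 1.3. This proves the first assertion.

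Next consider a non-constant solution from Lemma 3.1, with first and last jump points $y\le y'$. The two boundary facets contribute $1/y$ and $1/(1-y')$ to (3.1). Hence
$$-\frac d{dt}\int_Ix(1-x)\,d\mu_{u(t)}\ge(1-y)+y'\ge1 .$$
So the approximation $u^k$ of Section 5 is constant after time $\int x(1-x)\,d\mu_{u_0^k}$. These times converge to $\int x(1-x)\,d\mu_{u_0}$. Taking $T>\frac14TV(u_0)$ in Section 5 gives the second assertion. Optimality is shown in Example 1 below. ∎

## 8. The case of continuous data

*Proof of Theorem 1.6.* Let $u_0^k\to u_0$ uniformly, with $u_0^k$ piecewise constant, and let $u^k$ be given by Lemma 3.1. Fix $\rho\le\frac12$ such that, for each $p\in u_0(\overline I)$, the ball $\overline B(p,\rho)$ is convex, and $\phi=d^2(p,\cdot)$ is smooth on it with $\operatorname{Hess}\phi(\xi,\xi)\ge|\xi|^2$.

*Step 1: local estimates.* Let $0<\eta\le\rho/8$. Choose $r<\frac12$ such that $d(u_0(x),u_0(y))\le\eta/2$ for $|x-y|\le r$. Take $k$ so large that $d(u_0^k,u_0)\le\eta/2$. Suppose that
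$$d(u^k,u_0)\le4\eta\quad\text{on }[0,\tau]\times I. \tag{8.1}$$
Fix $x_0\in\overline I$ and $p=u_0(x_0)$. Then $u^k\in\overline B(p,\rho)$ on $[0,\tau]\times I_r(x_0)$.

Let $\varphi\ge0$ be Lipschitz and vanish outside $]x_0-r,x_0+r[$. For a $C^1$ function $\Phi$ on the ball, integration by parts on the facets gives
$$\frac d{dt}\int_I\varphi\,\Phi(u^k)+\sum_{y\in J_{u^k}}\varphi(y)\big[\nabla\Phi(u^k)\cdot z^k\big]_{y^-}^{y^+}=-\int_I\varphi_x\nabla\Phi(u^k)\cdot z^k. \tag{8.2}$$
Each bracket is the integral of $(\Phi\circ\gamma)''$ along the geodesic $\gamma$ of the jump.

Take $\Phi=(\phi-c)_+^2$ with $c\ge\eta^2$, and put $w=(\phi(u^k)-c)_+$. On $I_r(x_0)$ we have $w\le1$ and $w(0)=0$. Since $|\nabla\phi|\le1$,
$$(\Phi\circ\gamma)''\ge2(\phi\circ\gamma-c)_+\ge|(\Phi\circ\gamma)'|.$$
Thus the sum in (8.2) is at least $\int\varphi\,d|(w^2)_x|$. As $\varphi$ vanishes somewhere in $I$, we obtain
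$$\sup_{t\le\tau}\int_I\varphi w^2+\int_0^\tau\sup_I\varphi w^2\le C\int_0^\tau\!\!\int_I|\varphi_x|w .$$
Multiplying the two terms on the left gives
$$\int_0^\tau\!\!\int_I\varphi^2w^4\le C\Big(\int_0^\tau\!\!\int_I|\varphi_x|w\Big)^2. \tag{8.3}$$

*Step 2: De Giorgi iteration* (cf. [7]). Let $w_j$ correspond to the level $c_j=(2-2^{-j})\eta^2$. Put $r_j=(1+2^{-j})r/2$ and $A_j=\int_0^\tau\int_{I_{r_j}(x_0)}w_j$. We have $w_{j+1}\le(2^{j+1}\eta^{-2})^3w_j^4$. So (8.3), with a cutoff between the radii $r_{j+1}$ and $r_j$, gives
$$A_{j+1}\le C\,32^j\eta^{-6}r^{-2}A_j^2,\qquad A_0\le\tau .$$
If $\tau\le\tau_\eta:=\eta^6r^2/(32C)$, induction yields $A_j\le32^{-j}A_0\to0$. Hence $d(u^k,p)\le\sqrt2\,\eta$ on $[0,\tau]\times I_{r/2}(x_0)$.

Since $x_0$ is arbitrary, the constant $4\eta$ in (8.1) improves to $2\eta$. By continuity in time, for all large $k$,
$$d(u^k,u_0)\le2\eta\quad\text{on }[0,\tau_\eta]\times I. \tag{8.4}$$

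*Step 3: passage to the limit.* Let $\tau=\tau_{\rho/8}$. For $\Phi=\phi$, each bracket in (8.2) is at least the length of the jump. A finite cover of $\overline I$ then gives $\int_0^\tau TV(u^k(t))\,dt\le C$. By monotonicity and (3.2),
$$TV(u^k(s))+\int_s^\tau\|u_t^k\|^2\le C/s .$$
A subsequence therefore converges in $C([s,\tau];L^2)$ for every $s>0$. By (8.4) and Corollary 2.3, case (c), the limit $u$ is a strong solution in each $[s,\tau[$.

Again by (8.4), $u(s)\to u_0$ uniformly as $s\to0$, so the jumps of $u(s)$ tend to $0$. Since $\mu^\delta_{u(t)}$ is non-increasing by Section 6.1, $u(t)$ has no jumps.

By Theorem 1.3, $u$ is jointly continuous and coincides with the solution of Theorem 1.2 starting from $u(s)$. The latter extends it to all times. Fatou's lemma and Theorem 1.5 give $\int_0^\infty TV(u(t))\,dt<\infty$. ∎

## 9. Examples of solutions

**Example 1: a single jump** (cf. [10, Section 9]). Let $\gamma:[0,D]\to\mathcal N$ be any unit speed minimizing geodesic, and let $x_0\in I$. For $t\le Dx_0(1-x_0)$ put
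$$u(t,x)=\gamma\big(t/x_0\big)\ \text{ if }x<x_0,\qquad u(t,x)=\gamma\big(D-t/(1-x_0)\big)\ \text{ if }x>x_0 ,$$
and let $u$ be constant afterwards. With $z$ affine on the two facets, this is a strong solution satisfying (1.2) and (1.3). It attains the second bound in Theorem 1.5, and also the first if $x_0=\frac12$.

Two minimizing geodesics with the same endpoints give two solutions with the same datum. That the intrinsic distance can cause non-uniqueness is already noted in [14], where the observation is credited to Taguchi.

By Bishop's theorem [3], the points joined to $p$ by at least two minimizing geodesics are dense in the cut locus of $p$. So for every $R>\mathrm{inj}_{\mathcal N}$ there is such a datum with $D<R$. The threshold in Corollary 1.4 cannot be raised on any manifold.

**Example 2: branching at a positive time.** Let $\mathcal N=(\mathbb R/2\mathbb Z)\times\mathbb R$. Consider three facets of length $\frac13$, with values lifted to $a_1,a_2,a_3\in\mathbb R^2$. Put $\Delta_i=a_{i+1}-a_i$ and $T_i=\Delta_i/|\Delta_i|$. A solution of
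$$\dot a_1=3T_1,\qquad\dot a_2=3(T_2-T_1),\qquad\dot a_3=-3T_2 \tag{9.1}$$
projects to a strong solution as long as $\Delta_1,\Delta_2$ are non-zero and their first components have modulus at most $1$. A jump is a cut jump exactly when that modulus equals $1$.

Solve (9.1) near $t=t_0$ with $\Delta_1(t_0)=(1,\sqrt3)$ and $\Delta_2(t_0)=(\frac12,0)$. Let $\xi$ be the first component of $\Delta_1$. From $\dot\Delta_1=3(T_2-2T_1)$ we compute $\dot\xi(t_0)=0$ and $\ddot\xi(t_0)=-\frac{27}4$. So $0<\xi<1$ for $t\ne t_0$ near $t_0$. For small $t_0>0$ we obtain a strong solution in $[0,2t_0[$ whose only cut jump occurs at time $t_0$.

At that time we may instead use the lift $\Delta_1(t_0)=(-1,\sqrt3)$. Then $\dot\xi(t_0)=6$, so (9.1) again gives a strong solution for a short time. Its velocity $\dot a_1(t_0)$ is different. Hence, in Theorem 1.3, it is not enough to exclude cut jumps at the initial time, or even at almost every time.

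## Appendix

*Proof of Lemma 2.2.* Let $\Lambda(t)$ be the set of weak subsequential limits of $g_k(t)$. Fix $M\ge1$, and let $\chi_k$ be the indicator of $\{t:\|g_k(t)\|_H\le M\}$. Along a subsequence, $\chi_k\rightharpoonup\vartheta_M$ and $\chi_kg_k\rightharpoonup g^M$ weakly in $L^2$. For a.e. $t$ with $\vartheta_M(t)>0$, infinitely many $\chi_k(t)$ equal $1$.

For $h\in H$ put
$$\sigma_j(t)=\sup\{\langle g_k(t),h\rangle:\ k\ge j,\ \chi_k(t)=1\},$$
with value $-M\|h\|_H$ if the set is empty. Then $\langle\chi_kg_k,h\rangle\le\chi_k\sigma_j$ for $k\ge j$. Hence $\langle g^M,h\rangle\le\vartheta_M\lim_j\sigma_j$ a.e.

Where $\vartheta_M>0$, weak compactness shows that $\lim_j\sigma_j(t)=\langle\xi,h\rangle$ for some $\xi\in\Lambda(t)$ with $\|\xi\|_H\le M$. Letting $h$ range over a countable dense set, we find $g^M/\vartheta_M\in\overline{\mathrm{co}}\,\Lambda$ a.e. on $\{\vartheta_M>0\}$.

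By Chebyshev's inequality, $\|1-\vartheta_M\|_{L^1}+\|g-g^M\|_{L^1}\le C/M$. Let $M\to\infty$ along a sequence for which the convergence holds a.e. ∎

*Proof of Lemma 2.4.* We have $\nabla_sL=\mathcal J'(0)$, where $\mathcal J$ is the Jacobi field along $\tau\mapsto\exp_p(\tau L)$ with boundary values $p'$ and $q'$. In a parallel frame, $\mathcal J''+M\mathcal J=0$, where $M(\tau)$ is symmetric, $ML=0$ and $|M|\le C|L|^2$. Taylor's formula gives
$$\varrho=\int_0^1(1-\tau)M\mathcal J\,d\tau .$$
If $L=0$, then $\varrho=0$. Otherwise, the component $\mathcal J^\perp$ orthogonal to $L$ solves the same equation, so for small $|L|$
$$\sup|\mathcal J^\perp|\le2\big(|\mathcal J^\perp(0)|+|\mathcal J^\perp(1)|\big).$$
Now use $M\mathcal J\cdot b=M\mathcal J^\perp\cdot b^\perp$ and $|L||b^\perp|=|L\wedge b|$. ∎

*Proof of Lemma 2.5.* (i) Choose points $\tilde p,\tilde q$ on the geodesic at a small fixed distance from $p$ and $q$, respectively. Then
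$$d(\exp_p\xi,\exp_q\eta)\le d(\exp_p\xi,\tilde p)+d(\tilde p,\tilde q)+d(\tilde q,\exp_q\eta),$$
with equality at $\xi=\eta=0$. The right-hand side is smooth, with locally uniform bounds, and its gradient at the origin is $(-T^-,T^+)$. Taylor's formula gives (i).

(ii) Off the diagonal and the cut locus, $h$ is smooth in all variables, and short extensions of the geodesic remain minimizing. So $h=0$ near the origin on the plane $\{\xi\parallel T^-,\ \eta\parallel T^+\}$. By the first variation formula and the Gauss lemma, $\nabla h=0$ on that plane too. Taylor's formula in the orthogonal directions gives (ii). ∎
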